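\documentclass[twoside,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\title{A short proof of the Hamiltonisation theorem for $\phi$-simple Chaplygin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
}

\newcommand{\defn}[1]{{\bfseries\itshape{#1}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\hor}{\operatorname{hor}}
\newcommand{\met}[2]{\langle\!\langle #1,#2\rangle\!\rangle}

\begin{document}

\maketitle

\begin{abstract}
Garc\'ia-Naranjo and Marrero proved that a nonholonomic Chaplygin system is $\phi$-simple exactly when its almost symplectic form becomes closed after multiplication by $e^\phi$. They also proved that such a system preserves an explicit basic measure, and that the converse holds in two degrees of freedom. We deduce all three statements from two elementary identities and the fact that a constant linear function is zero. No criterion for the existence of an invariant measure is needed.
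\end{abstract}

{\small
\tableofcontents
}

\section{Introduction}

Much work on nonholonomic systems with symmetry asks which features of Hamiltonian mechanics are present in the reduced equations. For {\em Chaplygin systems} the question goes back to Chaplygin's reducing multiplier~\cite{Chap}, and it has an extensive geometric literature (see e.g.~\cite{Stan,Koi,CCLM,EKMR,FedJov,Hoch,OFBZ}). The reduced dynamics of these systems is a vector field $X$ on the cotangent bundle of an $r$-dimensional shape space $S$, and it satisfies
\begin{equation*}
{\bf i}_X\Omega_{nh}=dH,
\end{equation*}
where $H$ is the energy and the 2-form $\Omega_{nh}$ is non-degenerate but usually not closed.

Garc\'ia-Naranjo and Marrero~\cite{GNM} wrote $\Omega_{nh}$ in terms of the {\em gyroscopic tensor}, and called the system {\em $\phi$-simple} when this tensor is determined in a specific way by a function $\phi$ on $S$. Their main result~\cite[Theorem 3.21]{GNM} concerns the forms
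\begin{equation*}
\omega=e^{\phi}\,\Omega_{nh}, \qquad \mu=e^{(r-1)\phi}\,\nu,
\end{equation*}
where $\nu$ is the Liouville volume. It states that $\phi$-simplicity is equivalent to $d\omega=0$, that it implies the invariance of $\mu$, and that for $r=2$ it also follows from the invariance of $\mu$. This note gives a simpler proof of that theorem, with no additional hypotheses.

\vspace{0.3cm}
\noindent {\bf The two identities}

Whether or not the system is $\phi$-simple, one has
\begin{equation*}
d\omega=d\beta, \qquad \qquad \mathcal{L}_X\mu=-r\,dH\wedge d(\omega^{r-1}).
\end{equation*}
Here $\beta$ is a semi-basic 2-form, linear in the momenta, which vanishes exactly when the system is $\phi$-simple. Because of this linearity, $\beta$ can be recovered from $d\beta$ and, if $r=2$, even from $dH\wedge d\beta$. This is the whole argument.

\vspace{0.3cm}
\noindent {\bf What is simplified}

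The earlier treatments known to us pass from an invariant measure to $\phi$-simplicity, or to the closedness of $\omega$, through an auxiliary 1-form. This is the trace $\Theta$ of the gyroscopic tensor in~\cite{GN,GNM,DGJ}, and the codifferential of the almost symplectic form in~\cite{Hoch}. One must prove a criterion for measure preservation in terms of that 1-form, and then recover the tensor or $d\omega$ from it. We omit the 1-form and both steps, as well as the calculus of vertical and complete lifts used in~\cite{GNM}. The ingredients that we keep have precedents, mainly in Stanchenko~\cite{Stan}, Hochgerner~\cite{Hoch} and Ohsawa et al.~\cite{OFBZ}, which are identified in Section~\ref{SS:history}.

\vspace{0.3cm}
\noindent {\bf Structure of the paper}

Section~\ref{S:Prelim} contains the definitions. The theorem is stated as Theorem~\ref{T:main} and proved in Section~\ref{SS:proof}. Section~\ref{S:Example} gives an example and Section~\ref{S:Future} indicates what the method leaves aside. So that no result has to be taken from elsewhere, Appendix~\ref{App} derives the standard reduced equations from the Lagrange--d'Alembert principle.

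\section{Preliminaries}
\label{S:Prelim}

\subsection{Chaplygin systems and the gyroscopic tensor}

Let $Q$ be a manifold with a kinetic energy metric $\met{\cdot}{\cdot}$, a potential $U$ and a constraint distribution $D\subset TQ$ of rank $r\geq 2$. These data form a \defn{Chaplygin system} if they are invariant under a free and proper action of a Lie group $G$ whose orbits are everywhere complementary to $D$. The \defn{shape space} $S=Q/G$ then has dimension $r$, and the $G$-invariant sections of $D$ are precisely the horizontal lifts $\hor Y$ of the vector fields $Y$ on $S$. We use the same symbol for a function on $S$ and for its pull-backs to $Q$ and $T^*S$.

Let $\mathcal{P}:TQ\to D$ be the orthogonal projection, which is $G$-equivariant. The \defn{gyroscopic tensor}~\cite{GNM} is defined by
\begin{equation}
\label{eq:T}
\hor \T(Y,Z)=\mathcal{P}[\hor Y,\hor Z]-\hor [Y,Z], \qquad Y,Z\in\mathfrak{X}(S).
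\end{equation}
This makes sense because the right hand side is an invariant section of $D$. If $Y$ is replaced by $kY$, with $k\in C^\infty(S)$, the two terms $-Z[k]\hor Y$ produced by the brackets cancel. Hence $\T$ is a skew-symmetric $(1,2)$ tensor field on $S$. In local coordinates $(s^i)$, with $\partial_i=\partial/\partial s^i$, we write $\T(\partial_i,\partial_j)=\sum_k C_{ij}^k\partial_k$.

\subsection{The reduced equations}

The metric $K(Y,Z)=\met{\hor Y}{\hor Z}$ on $S$ identifies the reduced phase space $D/G\simeq TS$ with $T^*S$. In bundle coordinates $(s^i,p_i)$ the energy is
\begin{equation*}
H=\frac12\sum_{i,j}K^{ij}(s)p_ip_j+U(s),
\end{equation*}
where $(K^{ij})$ is the inverse of the matrix $(K_{ij})$ of $K$. On $T^*S$ we have the globally defined forms
\begin{equation*}
\lambda=\sum_i p_i\,ds^i, \qquad \Omega_{can}=-d\lambda, \qquad
\Omega_\T=\sum_{i<j}\big\langle p,\T(\partial_i,\partial_j)\big\rangle\, ds^i\wedge ds^j,
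\end{equation*}
and we put $\Omega_{nh}=\Omega_{can}+\Omega_\T$. The \defn{Liouville volume} is $\nu=\Omega_{can}^r$. Each term of $\Omega_{can}$ has one factor $ds^i$, each term of $\Omega_\T$ has two, and a product of more than $r$ such factors is zero. Therefore
\begin{equation}
\label{eq:vol}
\Omega_{nh}^r=\nu,
\end{equation}
and in particular $\Omega_{nh}$ is non-degenerate.

The following description of the dynamics is standard~\cite{Stan,CCLM,EKMR,GNM}. A proof is included in Appendix~\ref{App}.

\begin{proposition}
\label{P:motion}
The reduced vector field $X$ on $T^*S$ satisfies ${\bf i}_X\Omega_{nh}=dH$.
\end{proposition}

\section{$\phi$-simple Chaplygin systems revisited}
\label{S:main}

\subsection{Hamiltonisation and measure preservation}
\label{SS:proof}

\begin{definition}[\cite{GNM}]
Let $\phi\in C^\infty(S)$. A Chaplygin system is \defn{$\phi$-simple} if
\begin{equation*}
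\T(Y,Z)=Z[\phi]Y-Y[\phi]Z \qquad \mbox{for all } Y,Z\in\mathfrak{X}(S).
\end{equation*}
\end{definition}

\begin{theorem}[Garc\'ia-Naranjo and Marrero~\cite{GNM}]
\label{T:main}
Consider a Chaplygin system with $r$ degrees of freedom and arbitrary invariant potential. Let $\phi\in C^\infty(S)$, and put $\omega=e^\phi\,\Omega_{nh}$ and $\mu=e^{(r-1)\phi}\,\nu$.
\begin{enumerate}
\item[(i)] The system is $\phi$-simple if and only if $\omega$ is closed, and hence symplectic.
\item[(ii)] If the system is $\phi$-simple, then $X$ preserves $\mu$.
\item[(iii)] If $r=2$ and $X$ preserves $\mu$, then the system is $\phi$-simple.
\end{enumerate}
\end{theorem}

The proof uses the 2-form
\begin{equation}
\label{eq:beta}
\beta:=e^\phi(\Omega_\T+d\phi\wedge\lambda)=\sum_{i<j}b_{ij}\,ds^i\wedge ds^j,
\qquad
b_{ij}=e^\phi\big\langle p\,,\,\T(\partial_i,\partial_j)-\partial_j[\phi]\,\partial_i+\partial_i[\phi]\,\partial_j\big\rangle .
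\end{equation}
As this formula shows, {\em the $b_{ij}$ are linear in $p$, and the system is $\phi$-simple if and only if $\beta=0$}.

\begin{lemma}
\label{L:ids}
For every $\phi\in C^\infty(S)$,
\begin{equation*}
{\rm (a)}\quad \omega=\beta-d(e^\phi\lambda), \qquad\qquad
{\rm (b)}\quad \mathcal{L}_X\mu=-r\,dH\wedge d(\omega^{r-1}).
\end{equation*}
\end{lemma}

\begin{proof}
Identity (a) follows from $d(e^\phi\lambda)=e^\phi(d\phi\wedge\lambda-\Omega_{can})$. By~\eqref{eq:vol} and Proposition~\ref{P:motion},
\begin{equation*}
{\bf i}_X\mu=e^{(r-1)\phi}\,{\bf i}_X\Omega_{nh}^r=r\,dH\wedge\omega^{r-1}.
\end{equation*}
Since $\mathcal{L}_X\mu=d\,{\bf i}_X\mu$, this gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
$(i)$ By (a) we have $d\omega=d\beta$, so $\beta=0$ implies $d\omega=0$. Conversely, suppose that $d\beta=0$. The coefficient of $dp_k\wedge ds^i\wedge ds^j$ in $d\beta$ is $\partial b_{ij}/\partial p_k$, so $b_{ij}$ is constant in $p$. Being linear in $p$, it is zero.

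$(ii)$ By $(i)$ the form $\omega$ is closed, so the right hand side of (b) vanishes.

$(iii)$ Let $r=2$ and write $b=b_{12}$. By (b) and (a), the invariance of $\mu$ means that
\begin{equation*}
0=dH\wedge d\beta=dH\wedge db\wedge ds^1\wedge ds^2,
\qquad \mbox{that is,} \qquad
\frac{\partial H}{\partial p_1}\frac{\partial b}{\partial p_2}=\frac{\partial H}{\partial p_2}\frac{\partial b}{\partial p_1}.
\end{equation*}
Fix $s$ and let $p$ vary. The vector $\partial b/\partial p$ does not change, while $\partial H/\partial p=K^{-1}p$ takes every value in $\R^2$. Hence $\partial b/\partial p=0$, and again $b=0$.
\end{proof}

The proof also exhibits the usual rescaled momenta as Darboux coordinates.

\begin{corollary}
A $\phi$-simple system takes canonical Hamiltonian form in the coordinates $(s^i,e^\phi p_i)$ and the time $\tau$ given by $dt=e^{-\phi}\,d\tau$. In particular, this holds if $r=2$ and $e^\phi\nu$ is invariant (Chaplygin's theorem~\cite{Chap}).
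\end{corollary}

\begin{proof}
We have ${\bf i}_{e^{-\phi}X}\,\omega=dH$, and (a) with $\beta=0$ reads $\omega=\sum_i ds^i\wedge d(e^\phi p_i)$.
\end{proof}

\begin{remark}
The proofs of $(i)$ and $(ii)$ work for any smooth function $H$ on $T^*S$. That of $(iii)$ only requires that the velocities $\partial H/\partial p$ attained on each fibre span $T_sS$.
\end{remark}

\begin{remark}
Nothing is lost in $(i)$ by taking the conformal factor to be a function on $S$. Suppose that $d(F\Omega_{nh})=0$ for some positive $F\in C^\infty(T^*S)$. Given $k$, choose $i\neq k$. The coefficient of $dp_k\wedge ds^i\wedge dp_i$ in $d(F\Omega_{nh})$ is $\partial F/\partial p_k$. Thus $F$ does not depend on $p$, and the system is $(\ln F)$-simple.
\end{remark}

\subsection{Relation with previous proofs in the literature}
\label{SS:history}

That $\beta=0$ implies $d\omega=0$ is due to Stanchenko~\cite[Proposition 2]{Stan}; see also Cantrijn et al.~\cite[Equation (18)]{CCLM}. The form $\beta$ itself, the expansion of $d(e^\phi\lambda)$, and the counting argument behind~\eqref{eq:vol} all occur in Ohsawa et al.~\cite[Section 3]{OFBZ}, where $\beta=0$ is a sufficient condition for Hamiltonisation. The converse is proved in~\cite[Lemma 3.24]{GNM} by contracting $d\Omega_{nh}+d\phi\wedge\Omega_{nh}$ with the vertical lift of a 1-form and evaluating along that 1-form. Our argument also differentiates along the fibres, but it first discards the exact part of $\omega$, so that only one coefficient has to be read off.

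It is well known that a conformally Hamiltonian vector field has an invariant measure~\cite{FedJov,EKMR}, and it is noted in~\cite{GNM} that $(ii)$ follows from $(i)$ in this way. The proof of $(iii)$ in~\cite{GNM}, and the proof of $(ii)$ written out there, rely on the theorem of Cantrijn et al.~\cite{CCLM} that $e^\sigma\nu$, with $\sigma\in C^\infty(S)$, is invariant if and only if $d\sigma=\Theta$, where $\Theta=\sum_{i,j}C_{ji}^j\,ds^i$. The shortest proofs of this criterion known to us are the coordinate calculations of the divergence of $e^\sigma X$ in Garc\'ia-Naranjo~\cite[Theorem 2.1]{GN} and Dragovi\'c et al.~\cite[Section 4]{DGJ}. They use the explicit equations of motion and a cancellation of the second derivatives of $H$. One must then compute $\Theta$ for a $\phi$-simple tensor, reconstruct $\T$ from $\Theta$ when $r=2$, and prove $(i)$ separately. Lemma~\ref{L:ids} replaces these calculations by a comparison of $\mathcal{L}_X\mu$ with the form $d\beta$ that already settles $(i)$.

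The closest argument to ours is Hochgerner's proof of Chaplygin's theorem for a kinetic Hamiltonian~\cite[Section 2]{Hoch}. The contraction that gives (b) is the first step of his calculation, and he too uses linearity in the fibres and the regularity of $H$. He continues by factoring $d\Omega_{nh}$ through Libermann's codifferential and proving, in a separate lemma, that the resulting 1-form is basic. Substituting $d\omega=d\beta$ makes both the factorisation and that lemma unnecessary.

\section{Example: the nonholonomic particle}
\label{S:Example}

We revisit the system of~\cite[Section 4.1]{GNM}. Here $Q=\R^3$, the group $G=\R$ translates $z$, and
\begin{equation*}
L=\tfrac12(\dot x^2+\dot y^2+\dot z^2)+a\dot y\dot z-U(x,y), \qquad \dot z=y\dot x, \qquad |a|<1.
\end{equation*}
The horizontal lifts of $\partial_x$ and $\partial_y$ are $\partial_x+y\partial_z$ and $\partial_y$. Their bracket is $-\partial_z$, whose scalar products with them are $-y$ and $-a$. Since $K_{11}=1+y^2$, $K_{12}=ay$ and $K_{22}=1$, formulae~\eqref{eq:T} and~\eqref{eq:beta} give
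\begin{equation*}
\beta=e^\phi\left[\Big(\frac{\partial\phi}{\partial x}-\frac{a}{\Delta}\Big)p_y-\Big(\frac{\partial\phi}{\partial y}+\frac{(1-a^2)y}{\Delta}\Big)p_x\right]dx\wedge dy,
\qquad \Delta=1+(1-a^2)y^2.
\end{equation*}
If $\beta=0$, the equality of the mixed derivatives of $\phi$ forces $a=0$. For $a=0$, the function $\phi=-\frac12\ln(1+y^2)$ gives $\beta=0$. By Theorem~\ref{T:main}, an invariant measure of the form $e^\phi\nu$ exists exactly when $a=0$, in agreement with~\cite{GNM}.

\section{Future work}
\label{S:Future}

Like the theorem, our argument only concerns densities that are functions on $S$ and symplectic forms that are multiples of $\Omega_{nh}$. Other invariant measures occur in the presence of a potential~\cite[Section 4.1]{GNM}, and Belrhazi and Mestdag~\cite{BM} give a Hamiltonisable Chaplygin system that is not $\phi$-simple. The proof of identity (b) remains valid when $\phi$ depends on the momenta, so it may be of use in the study of such measures.

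\appendix

\section{Proof of Proposition~\ref{P:motion}}
\label{App}

Let $\nabla$ be the Levi-Civita connection of $\met{\cdot}{\cdot}$. By the Lagrange--d'Alembert principle, a motion $q(t)$ has $\dot q\in D$ and $\nabla_{\dot q}\dot q+\operatorname{grad}U$ orthogonal to $D$. Put $e_i=\hor\partial_i$. Then
\begin{equation*}
\dot q=\sum_j\dot s^je_j, \qquad p_i=\met{\dot q}{e_i}=\sum_jK_{ij}\dot s^j, \qquad \mbox{so that} \qquad \dot s^i=\frac{\partial H}{\partial p_i}.
\end{equation*}
Differentiating $p_i$ and using $\nabla_{e_j}e_i=\nabla_{e_i}e_j-[e_i,e_j]$, we get
\begin{equation*}
\dot p_i=-\partial_i[U]+\sum_{j,k}\dot s^j\dot s^k\met{e_k}{\nabla_{e_i}e_j}-\sum_j\dot s^j\met{\dot q}{[e_i,e_j]}.
\end{equation*}
The first sum equals $\frac12\sum_{j,k}\partial_i[K_{jk}]\dot s^j\dot s^k$. Together with $-\partial_i[U]$ it gives $-\partial H/\partial s^i$, because $\partial_i[K^{-1}]=-K^{-1}\partial_i[K]K^{-1}$. In the second sum we may replace $[e_i,e_j]$ by $\mathcal{P}[e_i,e_j]=\sum_kC_{ij}^ke_k$, since $\dot q\in D$. Hence
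\begin{equation*}
\dot p_i=-\frac{\partial H}{\partial s^i}-\sum_{j,k}C_{ij}^kp_k\dot s^j,
\end{equation*}
and therefore
\begin{equation*}
{\bf i}_X\Omega_{nh}=\sum_i\dot s^i\,dp_i-\sum_i\Big(\dot p_i+\sum_{j,k}C_{ij}^kp_k\dot s^j\Big)ds^i=dH. \tag*{$\square$}
\end{equation*}

\end{document}
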